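\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\lbox}{\mathrm{lbox}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the linear bound on local boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{local boxicity} of a graph is the least $d$ for which it is the intersection graph of axis-parallel boxes, each bounded in at most $d$ coordinates and unrestricted in the others. Esperet and Lichev showed that it is $O(\Delta)$ for every graph of maximum degree $\Delta$, and $\Omega(\Delta)$ for almost every such graph. We give a short and self-contained proof of their theorem, with the explicit upper bound $4\Delta$. The boxes are written down directly from one greedy coloring, with no probability and no induction on the degree.
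\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $[k]$ stands for $\{1,\dots,k\}$. By a \emph{box} we mean a product $I_1\times\dots\times I_k$ in which every factor is a non-empty bounded interval or the whole line $\mathbb R$. The box is \emph{local} in dimension $i$ when $I_i$ is bounded. A \emph{$d$-local box representation} of a graph $G$ gives each vertex a box that is local in at most $d$ dimensions, all in the same space $\mathbb R^k$, so that two distinct vertices are adjacent exactly when their boxes meet. No restriction is placed on $k$. The least $d$ for which such a representation exists is the \emph{local boxicity} $\lbox(G)$. Bl\"asius, Stumpf and Ueckerdt~\cite{BSU} defined this parameter as a relaxation of the \emph{boxicity} of Roberts~\cite{Rob}, where one minimizes $k$ instead.

For graphs of maximum degree $\Delta$, Chandran, Francis and Sivadasan~\cite{CFS} bounded the boxicity by $2\Delta^2+2$. The correct order in the worst case is $\Delta\log\Delta$: the lower bound comes from~\cite{ABC,EKT}, and the upper bound from a recent preprint of Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS}. For local boxicity, Majumder and Mathew~\cite{MM} obtained the bound $2^{O(\log^*\Delta)}\Delta$, where $\log^*$ is the iterated logarithm. Esperet and Lichev~\cite[Theorem 1.1]{EL} then showed that the correct order is $\Delta$. We prove their theorem in the following explicit form. Here, a property holds for \emph{almost all} graphs of a class if, among the members of the class with vertex set $[n]$, the fraction that fail it vanishes as $n\to\infty$.

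\begin{theorem}\label{thm:main}
Let $\Delta\ge 1$ be an integer. Then $\lbox(G)\le 4\Delta$ for every graph $G$ of maximum degree at most $\Delta$, and $\lbox(G)>\Delta/9$ for almost all graphs $G$ of maximum degree $\Delta$.
\end{theorem}

The upper bound in~\cite{EL} is proved by induction on $\Delta$, starting from an earlier bound for small degrees. Each step partitions the vertices at random, using Chernoff's inequality and the Lov\'asz Local Lemma, and regroups the parts along the lines of an affine plane. An estimate on gaps between primes supplies a plane of suitable order, and the losses of all the steps are collected in a convergent infinite product. The bound of~\cite{MM} quoted above also comes from recursive partitioning.\footnote{A closing note in~\cite{EL} reports that Majumder and Mathew later reached $O(\Delta)$ without number theory. The version of~\cite{MM} available to us proves the $\log^*$ bound and attributes the linear one to~\cite{EL}, so we could not compare our proof with the reported argument.}

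Our proof uses none of these tools. Its closest ancestor is the quadratic bound of~\cite{CFS}, whose analogue for posets is due to R\"odl and Trotter (see~\cite{FK}). There, one colors the square of $G$ greedily and treats the color classes one at a time: the vertices of the class become points, and every other vertex becomes an interval reaching from a common point to its neighbor in the class, if it has one. Esperet~\cite{Esp} improved the bound to $\Delta^2+2$ by treating two classes together. We treat $\Delta$ classes together. The new step is to arrange them on a line so that a vertex can be separated, in a single dimension, from everything lying between two consecutive neighbors. The representation still has about $2\Delta^2$ dimensions, but each vertex needs only $4\Delta$ of them. This construction is given in Section~\ref{sec:deg}.

For the lower bound, in Section~\ref{sec:prel}, we keep the counting argument of~\cite{EL}. The only substantial change is that a standard construction replaces the enumeration of regular graphs by Liebenau and Wormald~\cite{LW}.

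\section{Preliminaries}\label{sec:prel}

A graph of small local boxicity has a short description, so there are few such graphs.

\begin{observation}\label{obs:counting}
For integers $n\ge 1$ and $0\le d\le n/4$, at most $n^{4dn}$ graphs on $[n]$ have local boxicity at most $d$.
\end{observation}

\begin{proof}
Only the complete graph has local boxicity $0$, so let $d\ge 1$. A $d$-local box representation involves at most $dn$ bounded intervals. After discarding the dimensions with no bounded interval, we may index the others by elements of $[dn]$. In each dimension, we may take the bounded intervals to be closed with ends in $[2n]$, without changing which pairs meet. There are $n(2n+1)\le 3n^2$ such intervals. A box is now described by a list of $d$ entries, each of which is blank or names a dimension and an interval. The graph is thus determined by $dn$ entries, each with at most $1+3dn^3\le n^4$ possible values.
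\end{proof}

As in~\cite{EL}, the resulting lower bound allows $\Delta$ to grow with $n$. The case of a fixed $\Delta$ corresponds to $\varepsilon=1$.

\begin{corollary}\label{cor:delta}
Fix $\varepsilon\in(0,1]$, and let $\Delta=\Delta(n)$ be a positive integer with $\Delta=O(n^{1-\varepsilon})$. Then $\lbox(G)>\varepsilon\Delta/9$ for almost all graphs $G$ of maximum degree $\Delta$.
\end{corollary}

\begin{proof}
Fix $\Delta+1$ disjoint subsets of $[n]$ of size $s=\lfloor n/(\Delta+1)\rfloor$. Join every two of them by an arbitrary perfect matching, and leave the remaining vertices isolated. Different choices give different graphs, all of maximum degree exactly $\Delta$. Since $s=\Omega(n^{\varepsilon})$ and $(\Delta+1)s=(1-o(1))n$, their number is
\[
(s!)^{\binom{\Delta+1}{2}}\ge (s/e)^{\Delta(\Delta+1)s/2}\ge n^{(\varepsilon/2-o(1))\Delta n}.
\]
By Observation~\ref{obs:counting} with $d=\lfloor\varepsilon\Delta/9\rfloor$, at most $n^{(4\varepsilon/9)\Delta n}$ graphs on $[n]$ have local boxicity at most $\varepsilon\Delta/9$. As $4/9<1/2$, this is a vanishing fraction of the previous number.
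\end{proof}

The same two counts prove the corollary when ``maximum degree $\Delta$'' is read as ``maximum degree at most $\Delta$''.

\section{Local boxicity of graphs of bounded degree}\label{sec:deg}

Throughout this section, $G=(V,E)$ is a graph of maximum degree at most $\Delta$, where $\Delta\ge 1$. The construction rests on the following greedy coloring.

\begin{lemma}\label{lem:partition}
There are a partition of $V$ into (possibly empty) independent sets $V_1,\dots,V_{2\Delta}$ and a map $c\colon V\to[\Delta]$ such that $c(u)\ne c(u')$ whenever $u$ and $u'$ are distinct vertices of the same part with a common neighbor.
\end{lemma}

\begin{proof}
Take the vertices one by one, and choose for each vertex $v$ a pair in $[2\Delta]\times[\Delta]$, consisting of the index of its part and the value $c(v)$. Each earlier neighbor of $v$ rules out one part, that is, $\Delta$ pairs. Each earlier vertex sharing a neighbor with $v$ rules out one pair. At most $\Delta^2+\Delta(\Delta-1)<2\Delta^2$ pairs are ruled out, so a valid choice remains.
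\end{proof}

The other ingredient is the map $x\mapsto 1/(x-j)$. It turns any open interval around $j$ inside out, so that the points outside it land in a bounded interval around $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Corollary~\ref{cor:delta} with $\varepsilon=1$. For the upper bound, take $V_1,\dots,V_{2\Delta}$ and $c$ from Lemma~\ref{lem:partition}, and choose pairwise distinct real numbers $(x_v)_{v\in V}$ with
\[
c(v)-1<x_v<c(v).
\]

For $i\in[2\Delta]$ and $w\notin V_i$, let $N_i(w)$ be the set of neighbors of $w$ in $V_i$. Removing the points $x_u$, $u\in N_i(w)$, from the segment $[0,\Delta]$ leaves $|N_i(w)|+1$ intervals, which we call the \emph{$i$-gaps} of $w$. Every $i$-gap contains an integer. Indeed, the first contains $0$, the last contains $\Delta$, and the gap between two consecutive removed points $x_u<x_{u'}$ contains $c(u)$, because $c(u)\neq c(u')$. Form a set $J_i(w)$ by choosing one integer from each $i$-gap of $w$.

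We use one dimension for each pair $(i,j)\in[2\Delta]\times\{0,1,\dots,\Delta\}$. Put $p_j(v)=1/(x_v-j)$, and let the interval of a vertex $w$ in dimension $(i,j)$ be
\[
I_{i,j}(w)=
\begin{cases}
\{p_j(w)\} & \text{if } w\in V_i,\\[2pt]
\conv\big(\{0\}\cup\{p_j(u): u\in N_i(w)\}\big) & \text{if } w\notin V_i \text{ and } j\in J_i(w),\\[2pt]
\mathbb R & \text{otherwise,}
\end{cases}
\]
where $\conv$ denotes the convex hull. The number of dimensions in which the box $\prod_{i,j}I_{i,j}(w)$ is local equals
\[
(\Delta+1)+\sum_{i\,:\,w\notin V_i}\big(|N_i(w)|+1\big)=(\Delta+1)+\deg(w)+(2\Delta-1)\le 4\Delta.
\]
We check that these boxes represent $G$.

\smallskip
\emph{Adjacent vertices have intersecting boxes.} Let $vw\in E$ and fix a dimension $(i,j)$. If neither vertex is in $V_i$, then both intervals contain $0$. Otherwise, say $v\in V_i$. Then $w\notin V_i$ and $v\in N_i(w)$, so both intervals contain $p_j(v)$.

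\smallskip
\emph{Non-adjacent vertices have disjoint boxes.} Let $v\neq w$ be non-adjacent, with $v\in V_i$. If $w\in V_i$ as well, then $I_{i,0}(v)$ and $I_{i,0}(w)$ are distinct points. Otherwise $x_v$ lies in an $i$-gap of $w$, since $v\notin N_i(w)$. Let $j\in J_i(w)$ be the integer chosen from this gap, and suppose that $x_v>j$, so that $p_j(v)>0$. Since $[j,x_v]$ lies in the gap, every $u\in N_i(w)$ satisfies $x_u<j$ or $x_u>x_v$, and in both cases $p_j(u)<p_j(v)$. Hence $I_{i,j}(w)$ lies strictly to the left of $I_{i,j}(v)=\{p_j(v)\}$. If $x_v<j$, all the inequalities are reversed and $I_{i,j}(w)$ lies strictly to the right.
\end{proof}

\section{Conclusion and open problems}

The proof gives slightly more than Theorem~\ref{thm:main} states: the representation has only $2\Delta(\Delta+1)$ dimensions in total, and it can be computed deterministically in polynomial time. We chose the constants $4$ and $1/9$ to keep the arguments short, and we do not know the optimal ones.

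\begin{question}
What is the least constant $C$ such that every graph of maximum degree $\Delta$ has local boxicity at most $(C+o(1))\Delta$ as $\Delta\to\infty$?
\end{question}

\end{document}
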